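\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\operatorname{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
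\newcommand{\CG}{\mathfrak{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Prime factorization of \\ \'etale groupoids on Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study direct product decompositions of
compactly generated minimal \'etale groupoids on Cantor sets.
When the groupoid is centerless,
any two decompositions are shown to have a common refinement.
This applies to all expansive groupoids.
Under a finite dimensionality assumption we obtain
existence and uniqueness of prime factorization,
and examples show that neither assumption can be dropped.
As applications, the isomorphism problem for products
and the computation of the outer automorphism groups of
their topological full groups are reduced to the factors.
Products of arbitrary Cantor minimal systems are
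classified up to Morita equivalence in terms of their factors.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Minimal \'etale groupoids on Cantor sets encode dynamical systems
up to continuous orbit equivalence.
They can be recovered from their topological full groups \cite{M15}
and from the associated Cartan pairs of $C^*$-algebras \cite{R08},
and the expansive ones give rise to finitely generated simple groups
\cite{Ne19}.
Their classification is therefore a problem
in dynamics, group theory and operator algebras at once.
Direct product is the basic way to make new groupoids from old ones,
and one wants to know whether a product remembers its factors.
The coarser invariants do not.
The Cuntz algebra $\cO_2$ is isomorphic to $\cO_2\otimes\cO_2$,
and every minimal $\Z^N$-action on a Cantor set is
orbit equivalent to a $\Z$-action \cite{GMPS}.

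The known positive answers concern shifts of finite type (SFT).
C. Bleak and D. Lanoue \cite{BL} proved that
the Brin-Thompson group $nV$ determines $n$, and
W. Dicks and C. Mart\'inez-P\'erez \cite{DMP} classified the groups $nV_{k,r}$.
H. Matui \cite[Theorem 5.12]{M16} extended these results
to all finite products of SFT groupoids.
L. Elliott \cite{E} showed that
$\Out(nV)$ is the wreath product of $\Out(V)$ and a symmetric group.
Matui's proof locates the factors
by means of attracting elements in the isotropy groups.
It does not apply to principal groupoids,
for instance to a product of two minimal subshifts over $\Z$.

The purpose of this paper is to give a general theory of factorization.
We call $\G$ centerless if
finitely many compact open $\G$-sets have trivial centralizer
in the topological full group $[[\G]]$ (Definition \ref{centerless}).
This is a weak requirement.
It is satisfied by every expansive groupoid,
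by every Cantor minimal system other than an odometer, and
by every topologically free minimal action of
a finitely generated group with finite FC-center (Proposition \ref{examples}).
Our main result says that
any two direct product decompositions of
a compactly generated, minimal, centerless groupoid have a common refinement
in a neighborhood of any point (Theorem \ref{refinement}).
No assumption is made on isotropy, invariant measures, amenability or growth.
It follows that
a centerless prime groupoid which divides a product divides one of the factors,
and that it can be cancelled (Proposition \ref{Euclid}).
If the Cayley graphs have finite asymptotic dimension,
a centerless groupoid is a product of primes in only one way,
up to Morita equivalence and order (Theorem \ref{UFD}).
Moreover, every isomorphism between products of centerless primes is
locally a product map (Theorem \ref{rigidity}).

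There are many primes.
They include SFT groupoids, Cantor minimal systems,
and all topologically free minimal actions of finitely generated groups
which are not presentable by a product (Proposition \ref{primes}).
We determine when two products of centerless primes are isomorphic
(Theorem \ref{classify})
and compute the outer automorphism groups of their topological full groups
(Theorem \ref{Out}).
The results of Matui and Elliott quoted above are special cases.
In the last section we treat products of arbitrary Cantor minimal systems
(Theorem \ref{Zsystems}).
We also show that uniqueness fails for $\Z^N$-odometers,
and that existence fails in infinite dimension.

The model for the refinement theorem is
the classical one for groups with trivial center.
Encoding a product by the operation which exchanges coordinates
goes back to C. C. Chang, B. J\'onsson and A. Tarski \cite{CJT}.
Unique factorization theorems in measured dynamics and von Neumann algebras
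were proved by N. Ozawa and S. Popa \cite{OP},
N. Monod and Y. Shalom \cite{MS} and D. Hoff \cite{Ho}, among others.
They rely on strong forms of non-amenability.
The new point here is Lemma \ref{key}:
the failure of two product structures to be compatible produces
elements of the full group which commute with a generating family.

Our results reduce the classification of products to that of primes.
They do not classify the primes,
and they say nothing about the HK and AH conjectures of \cite{M16},
for which we refer to \cite{Sc,De,Li25}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{\'Etale groupoids}

We follow the notation of \cite{M16}.
All \'etale groupoids are second countable, locally compact and Hausdorff,
and their unit spaces are non-empty, compact and totally disconnected.
The reduction of $\G$ to a clopen set $U\subset\G^{(0)}$ is denoted by $\G|U$.
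A subset of $\G$ on which the range map $r$ and the source map $s$
are injective is called a $\G$-set.
A compact open $\G$-set $S$ defines
a homeomorphism $\theta(S):s(S)\to r(S)$.
The topological full group $[[\G]]$ consists of the maps $\theta(S)$
with $s(S)=r(S)=\G^{(0)}$.
Suppose that $\G$ is essentially principal,
i.e. the interior of the isotropy bundle is $\G^{(0)}$.
Then $g\in S$ is determined by the germ of $\theta(S)$ at $s(g)$,
and we identify $g$ with this germ.

If $\G$ is minimal, $\G^{(0)}$ is either finite or a Cantor set.
In the first case we say that $\G$ is trivial.
For any non-empty clopen set $U\subset\G^{(0)}$,
minimality and compactness provide compact open $\G$-sets $T_1,\dots,T_n$
such that
\begin{equation}\label{T}
T_1=U,\qquad s(T_i)\subset U,\qquad \G^{(0)}=r(T_1)\sqcup\dots\sqcup r(T_n).
\end{equation}

Let $\G$ and $\H$ be minimal and essentially principal.
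An isomorphism $\pi:\G|U\to\H|V$, where $U$ and $V$ are non-empty clopen sets,
is called a local isomorphism from $\G$ to $\H$.
If one exists, $\G$ and $\H$ are Morita equivalent, and we write $\G\sim\H$.
This is an equivalence relation which is compatible with products.
Trivial groupoids are equivalent to a point.
The inclusion of $\G|U$ into $\G$ induces an isomorphism on homology
(\cite[Section 3]{M12}),
so a local isomorphism $\pi$ induces
an isomorphism $\pi_*:H_0(\G)\to H_0(\H)$.
We identify $H_0(\G\times\H)$ with $H_0(\G)\otimes H_0(\H)$
(\cite[Corollary 2.5]{M16}),
and write $u_\G\in H_0(\G)$ for the class of $1_{\G^{(0)}}$.

The following theorem translates our results into group theory.

\begin{theorem}[{\cite[Section 3]{M15}}]\label{spatial}
Let $\G$ and $\H$ be minimal, essentially principal \'etale groupoids
on Cantor sets.
Every isomorphism from $[[\G]]$ to $[[\H]]$ is induced
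by a unique isomorphism from $\G$ to $\H$.
\end{theorem}

The commutator subgroup of $[[\G]]$ and the alternating group $\A(\G)$
also determine $\G$ (\cite{M15,Ne19}).

\subsection{Compactly generated groupoids}

A finite set $\cS$ of compact open $\G$-sets is called a generating family
if it is closed under inverses and
every element of $\G$ lies in a product of members of $\cS$.
If such a family exists, $\G$ is said to be compactly generated.
We will often use the fact that, when $\G$ is minimal,
a non-empty closed set which is invariant
under all $\theta(S)$, $S\in\cS$, is equal to $\G^{(0)}$.

\begin{definition}
Let $\CG$ be the class of
minimal, essentially principal, compactly generated \'etale groupoids.
We say that $\H\in\CG$ divides $\G\in\CG$
if $\G\sim\H\times\K$ for some $\K\in\CG$.
A non-trivial $\G\in\CG$ is prime
if it is not Morita equivalent to a product of two non-trivial members of $\CG$.
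\end{definition}

The class $\CG$ is closed under finite products.
It is closed under reductions, because
the sets $T_i^{-1}ST_j$, with $S\in\cS$ and $T_i$ as in \eqref{T},
generate $\G|U$.
If $\G_1\times\G_2$ is in $\CG$, then so is each $\G_i$.
Indeed, a compact open $(\G_1\times\G_2)$-set is
a finite union of sets $S_1\times S_2$,
and the sides $S_i$ obtained from a generating family generate $\G_i$.

The Cayley graph of $\G$ at $x\in\G^{(0)}$ has vertex set $s^{-1}(x)$,
and $g$ is joined to $hg$ whenever $h$ lies in a member of $\cS$.
It is connected and of bounded degree,
and changing $\cS$ changes its metric in a bi-Lipschitz way.
Let $\rank\G$ be the supremum of those $n$ for which
the grid $\N^n$ admits an injective Lipschitz map into a Cayley graph of $\G$.
Asymptotic dimension is monotone under such maps (\cite{BST}),
so $\rank\G\leq d$ if all the Cayley graphs have asymptotic dimension at most $d$.

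\begin{lemma}\label{rank}
If $\G\in\CG$ is Morita equivalent to
a product of $n$ non-trivial members of $\CG$, then $n\leq\rank\G$.
\end{lemma}
\begin{proof}
After reducing the factors,
we may assume $\G|U=\G_1\times\dots\times\G_n$.
A Cayley graph of $\G_i$ is infinite, connected and locally finite,
and hence contains a ray.
The product of these rays gives
an injective map from $\N^n$ into a Cayley graph of $\G$.
It is Lipschitz, since elements of a compact subset of $\G$
have bounded word length.
\end{proof}

\subsection{Centerless groupoids}

We say that $\alpha=\theta(V)\in[[\G]]$ commutes
with a compact open $\G$-set $S$ if $VS=SV$.
Equivalently, $\alpha$ preserves $s(S)$ and
$\alpha\circ\theta(S)=\theta(S)\circ\alpha$ on $s(S)$.
For a clopen set $S\subset\G^{(0)}$ this means $\alpha(S)=S$.

\begin{definition}\label{centerless}
We say that $\G\in\CG$ is centerless
if there exists a finite set $\cS$ of compact open $\G$-sets
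such that the identity is the only element of $[[\G]]$
commuting with all members of $\cS$.
Such a set is called a test family.
\end{definition}

By enlarging it, we may take a test family to be a generating family.

\begin{lemma}\label{permanence}
Let $\G,\G_1,\G_2\in\CG$.
\begin{enumerate}
\item For a non-empty clopen set $U\subset\G^{(0)}$,
$\G$ is centerless if and only if $\G|U$ is centerless.
\item $\G_1\times\G_2$ is centerless
if and only if both $\G_1$ and $\G_2$ are centerless.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)
Take $T_i$ as in \eqref{T}.
Let $\cS$ be a test family for $\G$, and
suppose that $\theta(V)\in[[\G|U]]$ commutes
with all $s(T_i)$ and all $T_i^{-1}ST_j$, $S\in\cS$.
Then $W=\bigcup_iT_iVT_i^{-1}$ defines an element of $[[\G]]$, and
\[
WS=\bigcup_{i,j}T_iV(T_i^{-1}ST_j)T_j^{-1}
=\bigcup_{i,j}T_i(T_i^{-1}ST_j)VT_j^{-1}=SW.
\]
Hence $W=\G^{(0)}$ and $V=U$.
Conversely, suppose that $\theta(W)\in[[\G]]$ commutes
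with all $T_i$ and with a test family for $\G|U$.
It preserves $U=T_1$ and is the identity there.
Thus $WT_i=T_iW=T_i$ for every $i$, and so $W=\G^{(0)}$.

(2)
Write the members of a test family for $\G_1\times\G_2$
as finite unions of sets $S_1\times S_2$.
If $\alpha\in[[\G_1]]$ commutes with all the sides $S_1$,
then $\alpha\times\id$ commutes with the test family, and $\alpha=\id$.
The same applies to $\G_2$.
Conversely, let $\cS_i$ be a generating test family for $\G_i$.
Suppose that $\alpha\in[[\G_1\times\G_2]]$ commutes with
$S_1\times\G_2^{(0)}$ and $\G_1^{(0)}\times S_2$ for all $S_i\in\cS_i$.
The first coordinate of $\alpha(x_1,x_2)$ is constant
as $x_2$ runs over an orbit, so it does not depend on $x_2$.
Likewise the second does not depend on $x_1$.
Therefore $\alpha=\alpha_1\times\alpha_2$,
where $\alpha_i\in[[\G_i]]$ commutes with $\cS_i$.
This implies $\alpha=\id$.
\end{proof}

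Following V. V. Nekrashevych \cite{Ne19}, we call $\G$ expansive
if it has a generating family whose products form a basis of the topology.
The SFT groupoid $\G_A$ of an irreducible non-permutation matrix $A$
is expansive, and so is the groupoid of a subshift
over a finitely generated group.
For an action $\phi$ on a Cantor set,
$\G_\phi$ denotes the transformation groupoid.
It is essentially principal exactly when $\phi$ is topologically free.
The FC-center of a group is the union of its finite conjugacy classes.

\begin{proposition}\label{examples}
The following groupoids belong to $\CG$ and are centerless.
\begin{enumerate}
\item Any minimal, essentially principal, expansive groupoid.
\item $\G_\phi$, where $\phi$ is a minimal homeomorphism of a Cantor set
which is not conjugate to an odometer.
\item $\G_\phi$, where $\phi$ is a topologically free minimal action
of a finitely generated group $\Gamma$ with finite FC-center.
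\end{enumerate}
\end{proposition}
\begin{proof}
Membership in $\CG$ is clear.

(1)
If $\alpha$ commutes with the generating family,
it preserves the source of every product of its members.
These sources form a basis of $\G^{(0)}$, so $\alpha=\id$.

(2)
An element of $[[\G_\phi]]$ commuting with $\phi$ has the form
$x\mapsto\phi^{n(x)}(x)$ with $n$ continuous and invariant.
Hence it is a power of $\phi$.
If each clopen set were preserved by a non-zero power of $\phi$,
then $\phi$ would be an inverse limit of finite cycles.
Thus some clopen set is preserved by no such power.
This set and $\phi$ form a test family.

(3)
Suppose that $\alpha(x)=\phi^{c(x)}(x)$ commutes with
the generators of $\Gamma$, where $c$ is continuous.
Topological freeness gives $c(\phi^\gamma(x))=\gamma c(x)\gamma^{-1}$.
As $c$ has finite image, its values lie in the FC-center.
By minimality, $c$ is determined by its value at one point.
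So there are only finitely many such $\alpha$.
For each of them other than the identity,
we add a clopen set which it does not preserve.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The refinement theorem}

\subsection{Two product structures}

In this subsection we fix $\K,\cP,\H_1,\H_2\in\CG$
and put $Z=\K^{(0)}\times\cP^{(0)}$.
We assume that $Z$ is identified with
a clopen subset of $\H_1^{(0)}\times\H_2^{(0)}$ in such a way that
\begin{equation}\label{setting}
\K\times\cP=(\H_1\times\H_2)|Z.
\end{equation}
Points and groupoid elements are written $(a,b)$ in the first product structure
and $\langle u,v\rangle$ in the second.
Let $q$ and $p$ be the projections of $Z$ to $\K^{(0)}$ and $\cP^{(0)}$,
and let $y_j$ be the projection to $\H_j^{(0)}$.
Choose metrics on $\K^{(0)}$ and $\cP^{(0)}$ and
give $Z$ the maximum metric $d$.
For $z,z'\in Z$, set
\[
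[z,z']=\langle y_1(z),y_2(z')\rangle.
\]
This is continuous and $[z,z]=z$.
Since $Z$ is compact and open,
$[z,z']$ lies in $Z$ and is uniformly close to $z$ when $d(z,z')$ is small.

\begin{lemma}\label{local}
For any compact open $(\K\times\cP)$-set $U$ there is $\delta>0$
with the following property.
If $z\in s(U)$ and $d(z,z')<\delta$, then $z',[z,z']\in s(U)$ and
\[
\theta(U)([z,z'])=[\theta(U)(z),\theta(U)(z')].
\]
If in addition $y_j(z)=y_j(z')$,
then $y_j(\theta(U)(z))=y_j(\theta(U)(z'))$.
\end{lemma}
\begin{proof}
Write $U$ as a finite union of sets $U_1\times U_2$,
where $U_j$ is a compact open $\H_j$-set.
Choose $\delta$ smaller than the distance
from each $s(U_1)\times s(U_2)$ to its complement in $Z$.
Then $z$, $z'$ and $[z,z']$ lie in one of these rectangles,
on which $\theta(U)$ is a product map.
\end{proof}

\begin{lemma}\label{transport}
There is $\delta>0$ such that,
for $a,a'\in\K^{(0)}$ with $d(a,a')<\delta$ and for $j=1,2$, the set
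\[
\{b\in\cP^{(0)}\mid y_j(a,b)=y_j(a',b)\}
\]
is either empty or equal to $\cP^{(0)}$.
The same holds with $\K$ and $\cP$ interchanged.
\end{lemma}
\begin{proof}
Apply Lemma \ref{local} to the sets $\K^{(0)}\times S$,
where $S$ runs over a generating family of $\cP$.
The distance between $(a,b)$ and $(a',b)$ does not depend on $b$.
Hence the closed set in question is invariant under each $\theta(S)$,
and minimality of $\cP$ applies.
\end{proof}

The next lemma is the only place in the proof of Theorem \ref{twobytwo}
where we make direct use of a test family.

\begin{lemma}\label{key}
Suppose that $\cP$ is centerless.
There is $\delta>0$ such that
$d(z,z')<\delta$ and $p(z)=p(z')$ imply $p([z,z'])=p(z)$.
\end{lemma}
\begin{proof}
Let $\cS$ be a generating test family for $\cP$.
Choose $\delta_0$ which works in Lemma \ref{local}
for all $\K^{(0)}\times S$, $S\in\cS$,
and in both halves of Lemma \ref{transport}.
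Choose $\delta<\delta_0$ so that $d(z,z')<\delta$ implies
$[z,z']\in Z$ and $d(z,[z,z'])<\delta_0/2$.
Fix $a,a'\in\K^{(0)}$ with $d(a,a')<\delta$, and
define continuous maps $\chi$ and $\psi$ on $\cP^{(0)}$ by
\[
[(a,b),(a',b)]=(\chi(b),\psi(b)).
\]
We must show $\psi=\id$.

Let $S\in\cS$.
Since $d(b,\psi(b))<\delta_0$,
we have $b\in s(S)$ if and only if $\psi(b)\in s(S)$.
For such $b$, Lemma \ref{local} gives
\begin{equation}\label{equivariant}
\chi(\theta(S)(b))=\chi(b),\qquad \psi(\theta(S)(b))=\theta(S)(\psi(b)).
\end{equation}
By minimality, $\chi$ is constant.
The image of $\psi$ is closed and invariant, so $\psi$ is surjective.
To see that it is injective, suppose $\psi(b)=\psi(b')$.
Then $d(b,b')<\delta_0$ and $[(a,b),(a',b)]=[(a,b'),(a',b')]$, that is,
\[
y_1(a,b)=y_1(a,b')\quad\text{and}\quad y_2(a',b)=y_2(a',b').
\]
By Lemma \ref{transport}, with $\K$ and $\cP$ interchanged,
the second equality implies $y_2(a,b)=y_2(a,b')$.
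Hence $(a,b)=(a,b')$.
Thus $\psi$ is a homeomorphism.

Assume now that $a=s(g)$ and $a'=r(g)$ for some $g\in\K$.
For $b\in\cP^{(0)}$,
write $(g,b)=\langle h_1(b),h_2(b)\rangle$.
The element $\langle y_1(a,b),h_2(b)\rangle$ has
source $(a,b)$ and range $[(a,b),(a',b)]$,
so it belongs to $\K\times\cP$.
Let $k(b)$ be its $\cP$-component.
Then $k:\cP^{(0)}\to\cP$ is continuous,
$s(k(b))=b$ and $r(k(b))=\psi(b)$.
A continuous section of a local homeomorphism has open image.
Hence the image of $k$ is a compact open $\cP$-set, and $\psi\in[[\cP]]$.
By \eqref{equivariant}, $\psi$ commutes with $\cS$, and therefore $\psi=\id$.

We have proved $p([(a,b),(a',b)])=b$
for all $a'$ in the orbit of $a$ with $d(a,a')<\delta$.
This orbit is dense, so continuity completes the proof.
\end{proof}

\subsection{Common refinement}

We first treat two decompositions into two factors.
Only one of the four groupoids is required to be centerless.

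\begin{theorem}\label{twobytwo}
Let $\K,\cP,\H_1,\H_2\in\CG$ and suppose that $\cP$ is centerless.
Let $\pi$ be a local isomorphism from $\K\times\cP$ to $\H_1\times\H_2$
and let $z_0$ be a unit in its domain.
Then there exist clopen sets $A,B,Y_1,Y_2$
with $z_0\in A\times B$ and $\pi(A\times B)=Y_1\times Y_2$,
groupoids $\cL_1,\cL_2,\cP_1,\cP_2\in\CG$, and isomorphisms
\[
\K|A\cong\cL_1\times\cL_2,\qquad
\cP|B\cong\cP_1\times\cP_2,\qquad
\H_j|Y_j\cong\cL_j\times\cP_j\quad(j=1,2).
\]
If $\K$ is also centerless, these can be chosen so that $\pi$ becomes
\[
((l_1,l_2),(k_1,k_2))\mapsto((l_1,k_1),(l_2,k_2)).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{permanence} (1), we may reduce $\K$ and $\cP$
and assume that we are in the situation \eqref{setting}.
Write $z_0=(a^0,b^0)=\langle u^0,v^0\rangle$.
Every sufficiently small clopen rectangle
$R=\langle Y_1,Y_2\rangle\subset Z$ containing $z_0$
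has the following properties.
\begin{enumerate}
\item[(a)] If $z,z'\in R$ and $p(z)=p(z')$, then $p([z,z'])=p(z)$.
\item[(b)] For $u,u'\in Y_1$,
whether $p\langle u,v\rangle=p\langle u',v\rangle$ holds
does not depend on $v\in Y_2$.
The same is true with $Y_1$ and $Y_2$ interchanged.
\item[(c)] For $a,a'\in q(R)$ and $j=1,2$,
whether $y_j(a,b)=y_j(a',b)$ holds does not depend on $b$.
\end{enumerate}
Indeed, (a) is Lemma \ref{key} and (c) is Lemma \ref{transport}.
For (b), fix one clopen rectangle
$R'=\langle Y'_1,Y'_2\rangle\subset Z$ containing $z_0$,
and apply Lemma \ref{transport} to the identification
$(\H_1|Y'_1)\times(\H_2|Y'_2)=(\K\times\cP)|R'$.
If $\K$ is centerless, we also arrange that (a) holds with $q$ in place of $p$.

First, we split the unit spaces.
Put $\beta_1(u)=p\langle u,v^0\rangle$, $\beta_2(v)=p\langle u^0,v\rangle$
and $B_j=\beta_j(Y_j)$.
For points of $R$, we claim
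\begin{equation}\label{fibers}
p\langle u,v\rangle=p\langle u',v'\rangle
\iff\beta_1(u)=\beta_1(u')\text{ and }\beta_2(v)=\beta_2(v').
\end{equation}
The right-hand side implies the left-hand side by (b).
If the left-hand side holds, then by (a)
both values are equal to $p\langle u,v'\rangle$,
and (b) gives the right-hand side.
By \eqref{fibers} and compactness,
the clopen set $B=p(R)$ can be identified with $B_1\times B_2$
so that $p=\beta_1\times\beta_2$ on $R$.
As $p$ is an open map, so are $\beta_j:Y_j\to B_j$.
Write $b^0=(b^0_1,b^0_2)$.

Since $R$ is clopen, the set $\{a\mid(a,b)\in R\}$ is
equal to a fixed clopen set $A$ for all $b$ near $b^0$.
Replace each $B_j$ by a small clopen neighborhood of $b^0_j$,
and $Y_j$ by its preimage under $\beta_j$.
We then have
\[
R=A\times B=\langle Y_1,Y_2\rangle.
\]
Let $A_j=\beta_j^{-1}(b^0_j)$.
Then $A\times\{b^0\}=\langle A_1,A_2\rangle$,
which identifies $A$ with $A_1\times A_2$.
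A point $z\in R$ now has four coordinates $(a_1,a_2,b_1,b_2)$.
By (c), we have the following.
\begin{equation}\label{samefiber}
\text{If $z,z'\in R$ and $p(z)=p(z')$, then }\quad
y_j(z)=y_j(z')\iff a_j(z)=a_j(z').
\end{equation}

Define $\alpha_1:Y_1\to A_1$ by $\alpha_1(u)=a_1(\langle u,v^0\rangle)$, and let
\[
R_1=\{z\in R\mid b_2(z)=b^0_2\}=\langle Y_1,A_2\rangle.
\]
For $z\in R_1$, the points $z$ and $\langle y_1(z),v^0\rangle$
have the same image under $p$ and under $y_1$.
Hence \eqref{samefiber} gives
\begin{equation}\label{slice}
(\alpha_1,\beta_1)(y_1(z))=(a_1(z),b_1(z))\qquad\forall z\in R_1.
\end{equation}
In particular, $(\alpha_1,\beta_1):Y_1\to A_1\times B_1$ is surjective.
If $u$ and $u'$ have the same image,
then $\langle u,v^0\rangle$ and $\langle u',v^0\rangle$ have
the same image under $p$ and under $a_1$,
so $u=u'$ by \eqref{samefiber}.
Thus $(\alpha_1,\beta_1)$ is a homeomorphism,
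by which we identify $Y_1$ with $A_1\times B_1$.
In the same way we identify $Y_2$ with $A_2\times B_2$.

Next, we split the groupoids, regarding their elements as germs.
We use the following observation.
Suppose that a member of $\CG$ with unit space $C_1\times C_2$ consists exactly
of the germs $f_1\times f_2$ with $f_j\in\mathcal{F}_j$,
where $\mathcal{F}_j$ is a set of germs on $C_j$.
Then each $\mathcal{F}_j$ is an open subgroupoid of
the groupoid of germs of local homeomorphisms of $C_j$,
the given groupoid is $\mathcal{F}_1\times\mathcal{F}_2$,
and hence $\mathcal{F}_j\in\CG$.

Let $(g,k)=\langle h_1,h_2\rangle$ be an element of $(\K\times\cP)|R$.
Near its source we have
\[
k\circ(\beta_1\times\beta_2)=(\beta_1\circ h_1)\times(\beta_2\circ h_2).
\]
Because $\beta_j$ is open, it follows that $k=\bar h_1\times\bar h_2$,
where $\bar h_j$ is the unique germ on $B_j$
with $\bar h_j\circ\beta_j=\beta_j\circ h_j$.
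Put $\cP_j=\{\bar h\mid h\in\H_j|Y_j\}$.
Every pair $\langle h_1,h_2\rangle$ and every $k\in\cP|B$ occurs here,
so $\cP|B=\cP_1\times\cP_2$.

If $h\in\H_j|Y_j$ has source in $A_j$ and $\bar h$ is a unit,
then $h$ restricts to a germ on $A_j$.
Let $\cL_j$ be the set of these restrictions.
By the previous paragraph,
$\langle h_1,h_2\rangle$ has the form $(g,b^0)$ if and only if
both $h_1$ and $h_2$ are of this kind.
In that case $g$ is the product of their restrictions.
Therefore $\K|A=\cL_1\times\cL_2$.

Let $h\in\H_1|Y_1$ and write
$\langle h,v^0\rangle=(l_1\times l_2,\bar h\times\id)$ with $l_j\in\cL_j$.
Evaluating at $\langle u,v^0\rangle$ for $u$ near $s(h)$, we get
$\alpha_1(h(u))=l_1(\alpha_1(u))$ and $\beta_1(h(u))=\bar h(\beta_1(u))$.
Thus $h=l_1\times\bar h$ is in $\cL_1\times\cP_1$.
Conversely, let $l_1\in\cL_1$ and $k_1\in\cP_1$.
Consider the element
\[
(l_1\times\id,k_1\times\id)=\langle h_1,h_2\rangle
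\]
with source in $R_1$.
It preserves $R_1$ near its source,
and $y_1:R_1\to Y_1$ is open.
Hence \eqref{slice} implies $h_1=l_1\times k_1$.
Consequently $\H_1|Y_1=\cL_1\times\cP_1$,
and similarly $\H_2|Y_2=\cL_2\times\cP_2$.

Lastly, suppose that $\K$ is centerless.
Let $z=(a_1,a_2,b_1,b_2)$ be in $R$ and put $z'=(a_1,a_2,b_1,b^0_2)$.
By (a) for $q$, we have $q([z,z'])=q(z')$.
Also $p([z,z'])=(b_1,b^0_2)=p(z')$.
So $[z,z']=z'$, which means $y_1(z)=y_1(z')$.
By \eqref{slice}, $y_1(z)=(a_1,b_1)$.
Likewise $y_2(z)=(a_2,b_2)$.
Thus $\pi$ has the stated form on the unit space, and hence on germs.
\end{proof}

\begin{theorem}\label{refinement}
Let $\G_1,\dots,\G_m,\H_1,\dots,\H_n\in\CG$ and
suppose that every $\G_i$ is centerless.
Let $\pi$ be a local isomorphism from $\prod_i\G_i$ to $\prod_j\H_j$
and let $x$ be a unit in its domain.
Then there exist clopen sets $U_i$ and $V_j$
with $x\in\prod_iU_i$ and $\pi(\prod_iU_i)=\prod_jV_j$,
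groupoids $\K_{ij}\in\CG$, and isomorphisms
\[
\G_i|U_i\cong\prod_{j=1}^n\K_{ij},\qquad
\H_j|V_j\cong\prod_{i=1}^m\K_{ij}
\]
under which $\pi$ is the rearrangement of the factors $\K_{ij}$.
\end{theorem}
\begin{proof}
By Lemma \ref{permanence}, all the groupoids which appear are centerless,
so the statement is symmetric.
We use induction on $m+n$.
If $m=1$ or $n=1$, it suffices to pass to a rectangular neighborhood.
The case $m=n=2$ is Theorem \ref{twobytwo}.
By symmetry we may now assume $n\geq3$.
Regard $\H_{n-1}\times\H_n$ as a single factor.
The induction hypothesis gives groupoids $\K_{ij}$ for $j\leq n{-}2$,
groupoids $\K'_i$, and
a local isomorphism from $\prod_i\K'_i$ to $\H_{n-1}\times\H_n$.
Apply the induction hypothesis to this local isomorphism
at the point corresponding to $x$.
It splits a reduction of $\K'_i$ as $\K_{i,n-1}\times\K_{i,n}$.
Shrinking the sets $U_i$ accordingly, we obtain the conclusion.
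\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products of prime groupoids}

\subsection{Unique factorization}

\begin{proposition}\label{Euclid}
Let $\cP\in\CG$ be centerless and prime, and let $\H_1,\H_2\in\CG$ be arbitrary.
\begin{enumerate}
\item If $\cP$ divides $\H_1\times\H_2$, then it divides $\H_1$ or $\H_2$.
\item If $\H_1\times\cP\sim\H_2\times\cP$, then $\H_1\sim\H_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1)
In Theorem \ref{twobytwo}, one of $\cP_1,\cP_2$ is trivial
and the other is equivalent to $\cP$.

(2)
Theorem \ref{twobytwo} gives
\[
\H_1\sim\cL_1\times\cL_2,\quad\cP\sim\cP_1\times\cP_2,\quad
\H_2\sim\cL_1\times\cP_1,\quad\cP\sim\cL_2\times\cP_2.
\]
If $\cP_2$ is trivial, then $\cL_2\sim\cP\sim\cP_1$.
Otherwise both $\cL_2$ and $\cP_1$ are trivial.
In either case $\H_1\sim\H_2$.
\end{proof}

\begin{theorem}\label{UFD}
Let $\G\in\CG$ have finite rank. Then
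\[
\G\sim\cP_1\times\dots\times\cP_n\times\cR,
\]
where the $\cP_i$ are centerless primes and
no centerless prime divides $\cR\in\CG$.
The number $n$, the Morita equivalence classes of the $\cP_i$ up to order,
and the class of $\cR$ are uniquely determined by $\G$.
If $\G$ is centerless, then $\cR$ is trivial.
\end{theorem}
\begin{proof}
By Lemma \ref{rank}, there is a decomposition of $\G$
with the largest possible number of non-trivial factors.
All of its factors are prime.
Let the $\cP_i$ be the centerless ones and
let $\cR$ be the product of the others.
A centerless prime dividing $\cR$ would be
equivalent to one of the latter by Proposition \ref{Euclid} (1),
contradicting Lemma \ref{permanence} (1).
If $\G$ is centerless, then so are all the factors, and $\cR$ is trivial.

Suppose that $\cP'_1\times\dots\times\cP'_m\times\cR'$ is
another such decomposition.
If $n\geq1$, Proposition \ref{Euclid} (1) shows that
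$\cP_1$ is equivalent to some $\cP'_j$,
and we can cancel it by Proposition \ref{Euclid} (2).
The same applies to $\cP'_1$ if $m\geq1$.
Repeating this, we match all the primes and arrive at $\cR\sim\cR'$.
\end{proof}

The next theorem describes the isomorphisms themselves.
It needs no assumption on the rank.

\begin{theorem}\label{rigidity}
Let $\G_1,\dots,\G_m,\H_1,\dots,\H_n\in\CG$ be prime and
suppose that every $\G_i$ is centerless.
Let $\pi$ be a local isomorphism from $\prod_i\G_i$ to $\prod_j\H_j$.
Then $m=n$.
Every unit in the domain of $\pi$ has
a clopen neighborhood $\prod_iU_i$ on which $\pi$ is
a product of isomorphisms $\pi_i:\G_i|U_i\to\H_{\sigma(i)}|V_{\sigma(i)}$
followed by a reordering of the factors,
for some permutation $\sigma$.
\end{theorem}
\begin{proof}
Each row and each column of the matrix $(\K_{ij})$ in Theorem \ref{refinement}
has exactly one non-trivial entry.
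After shrinking the neighborhoods, the other entries are points.
\end{proof}

\subsection{Prime groupoids}

Following D. Kotschick and C. L\"oh \cite{KL},
a group is said to be presentable by a product
if it has two commuting infinite subgroups whose product has finite index.
Non-elementary hyperbolic groups, infinite finitely generated simple groups
and $\mathrm{SL}_n(\Z)$ for $n\geq2$ are not presentable by a product,
and they have finite FC-center.

\begin{proposition}\label{primes}
The following groupoids are prime.
\begin{enumerate}
\item Any member of $\CG$ of rank one.
This includes SFT groupoids and groupoids of Cantor minimal systems.
\item $\G_\phi$, where $\phi$ is a topologically free minimal action
on a Cantor set of a finitely generated group $\Gamma$
which is not presentable by a product.
\end{enumerate}
\end{proposition}
\begin{proof}
(1)
This follows from Lemma \ref{rank}.
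For the standard generators, the Cayley graphs of the two examples are trees,
which have asymptotic dimension one.

(2)
Suppose that a reduction of $\G_\phi$ is
$\G_1\times\G_2$ with $\G_i\in\CG$ non-trivial.
Let $c:\G_1\times\G_2\to\Gamma$ be the restriction of
the canonical homomorphism $\G_\phi\to\Gamma$.
It is locally constant, and injective on each source fiber.
By compactness, there is a non-empty clopen set $U_2\subset\G_2^{(0)}$
such that $c(g,x_2)$ does not depend on $x_2\in U_2$
when $g$ lies in a member of a generating family of $\G_1$.
Taking products, the same holds for every $g\in\G_1$.
Call this value $c_1(g)$.
Define $U_1$ and $c_2$ symmetrically.
For $g\in\G_1|U_1$ and $h\in\G_2|U_2$, we have
\[
c_1(g)c_2(h)=c(g,h)=c_2(h)c_1(g).
\]
So the subgroups $\Gamma_i$ generated by $c_i(\G_i|U_i)$ commute.
They are infinite, because the source fibers of $\G_i|U_i$ are infinite.
For $x\in U_1\times U_2$, the subgroup $\Gamma_1\Gamma_2$ contains
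$\{\gamma\mid\phi^\gamma(x)\in U_1\times U_2\}$.
By minimality, finitely many translates of this set cover $\Gamma$.
Thus $\Gamma_1\Gamma_2$ has finite index, which is a contradiction.
\end{proof}

Topologically free actions are continuously orbit equivalent
if and only if their groupoids are isomorphic (\cite{Li18}).
Combining Theorem \ref{rigidity}
with Propositions \ref{examples} and \ref{primes}, we get the following.

\begin{corollary}
Let $\phi_1,\dots,\phi_m,\psi_1,\dots,\psi_n$ be
topologically free minimal actions on Cantor sets.
Suppose that each acting group is finitely generated,
has finite FC-center and is not presentable by a product.
If the product actions $\prod_i\phi_i$ and $\prod_j\psi_j$ of the product groups
are continuously orbit equivalent, then $m=n$ and,
after reordering, $\G_{\phi_i}\sim\G_{\psi_i}$ for every $i$.
\end{corollary}

\subsection{Classification}

We refer to \cite{M12,M15} for almost finite and purely infinite groupoids.
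If $\H$ is minimal and has one of these two properties,
then it has cancellation:
any two non-empty clopen sets with the same class in $H_0(\H)$ are
the source and the range of a compact open $\H$-set
(\cite[Theorems 3.3 and 4.2]{M16}).

Two local isomorphisms $\pi:\G|U\to\H|V$ and $\pi':\G|U'\to\H|V'$
are said to be equivalent if $\pi'\circ\theta(S)\circ\pi^{-1}$ is
induced by a compact open $\H$-set
for some non-empty compact open $\G$-set $S$
with $s(S)\subset U$ and $r(S)\subset U'$.
It then holds for every such $S$.
Indeed, by minimality any other one is locally of the form $S_1SS_2$
with $S_1\subset\G|U'$ and $S_2\subset\G|U$.
A local isomorphism is equivalent to its restrictions,
and equivalent local isomorphisms induce the same map on $H_0$.

\begin{lemma}\label{extend}
Let $\G,\H\in\CG$ be non-trivial and
suppose that $\H$ is almost finite or purely infinite.
Any local isomorphism $\pi$ from $\G$ to $\H$ with $\pi_*(u_\G)=u_\H$ is
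equivalent to an isomorphism $\G\to\H$.
\end{lemma}
\begin{proof}
Let $\G|U$ be the domain of $\pi$ and take non-empty $T_1,\dots,T_n$ as in \eqref{T}.
The sets $V_i=\pi(s(T_i))$ satisfy $\sum_i[1_{V_i}]=u_\H$.
We claim that there are compact open $\H$-sets $T'_i$ with $s(T'_i)=V_i$
whose ranges form a partition of $\H^{(0)}$.
If $\H$ is purely infinite, we move the $V_i$ to disjoint sets
by \cite[Proposition 4.11]{M15}, and apply cancellation to their union.
If $\H$ is almost finite, the measures of the $V_i$ are positive
and sum to one for every invariant probability measure.
So we can move $V_1,\dots,V_{n-1}$ to disjoint sets
by \cite[Lemma 6.7]{M12},
and apply cancellation to $V_n$ and the complement of these sets.
The required isomorphism sends $g$ with $s(g)\in r(T_i)$ and $r(g)\in r(T_j)$
to the unique element of $T'_j\,\pi(T_j^{-1}gT_i)\,(T'_i)^{-1}$.
\end{proof}

\begin{theorem}\label{classify}
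Let $\G=\G_1\times\dots\times\G_m$ and $\H=\H_1\times\dots\times\H_n$ be
products of centerless primes, and
suppose that $\H$ is almost finite or purely infinite.
The following are equivalent.
\begin{enumerate}
\item $\G\cong\H$.
\item $[[\G]]\cong[[\H]]$.
\item $m=n$, and there exist a permutation $\sigma$ and
local isomorphisms $\pi_i$ from $\G_i$ to $\H_{\sigma(i)}$ such that
\[
\pi_{1*}(u_{\G_1})\otimes\dots\otimes\pi_{n*}(u_{\G_n})
=u_{\H_{\sigma(1)}}\otimes\dots\otimes u_{\H_{\sigma(n)}}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{spatial} shows that (1) and (2) are equivalent.
Let $\pi:\G\to\H$ be an isomorphism.
By Theorem \ref{rigidity}, it is equivalent to a reordered product
of local isomorphisms $\pi_i$.
Hence $\pi_*$ is the corresponding tensor product of the $\pi_{i*}$,
and $\pi_*(u_\G)=u_\H$ gives (3).
The converse follows by applying Lemma \ref{extend} to the product of the $\pi_i$.
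\end{proof}

\begin{remark}
The theorem applies when each factor is
an SFT groupoid or the groupoid of a Cantor minimal system
which is not an odometer.
The product is purely infinite if an SFT groupoid occurs,
and otherwise it is almost finite by \cite[Lemma 6.3]{M12}.
When all the factors are SFT groupoids, Theorem \ref{classify} and
the classification of a single SFT groupoid \cite{MM14} give
\cite[Theorem 5.12]{M16}.
\end{remark}

\subsection{Outer automorphism groups}

The equivalence classes of local isomorphisms from $\G$ to itself
form a group, the Picard group $\Pic(\G)$.
Two classes are composed by choosing representatives which are composable.
This group acts on $H_0(\G)$.
We let $S_n$ denote the symmetric group.

\begin{theorem}\label{Out}
Let $\G=\G_1^{n_1}\times\dots\times\G_k^{n_k}$,
where the $\G_i$ are centerless primes, no two of which are Morita equivalent.
Then
\[
\Pic(\G)\cong\prod_{i=1}^k\Pic(\G_i)^{n_i}\rtimes S_{n_i}.
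\]
If $\G$ is almost finite or purely infinite,
then $\Out([[\G]])$ is isomorphic to the stabilizer of $u_\G$ in this group.
\end{theorem}
\begin{proof}
Products of local isomorphisms and permutations of equal factors
define a homomorphism from the right-hand side to $\Pic(\G)$.
It is surjective by Theorem \ref{rigidity}.
An element of its kernel is locally induced by
a product of compact open $\G_i$-sets.
Since the unit spaces have no isolated points, its permutation is trivial,
and each of its components is then equivalent to the identity.

By Theorem \ref{spatial}, $\Out([[\G]])$ is the quotient of $\Aut(\G)$
by the conjugations by elements of $[[\G]]$.
An automorphism of $\G$ is equivalent to the identity
exactly when it acts on $\G^{(0)}$ by an element of $[[\G]]$.
Hence $\Out([[\G]])$ embeds into $\Pic(\G)$.
The image is the stabilizer of $u_\G$ by Lemma \ref{extend}.
\end{proof}

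The groupoid of the full shift over two symbols has $H_0=0$,
and the full group of its $n$-th power is $nV$.
In this case we recover $\Out(nV)\cong\Out(V)^n\rtimes S_n$ from \cite{E}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}

\subsection{Odometers and Cantor minimal systems}

We recall the description of $\Z^N$-odometers from \cite{GPS19}.
Let $M\neq0$ be a torsion free abelian group of finite rank with $\Hom(M,\Z)=0$.
Choose a free abelian subgroup $L\subset M$ of the same rank,
and let $Y_L$ be the Pontryagin dual of $M/L$.
Each $\xi\in L^*=\Hom(L,\Z)$ extends to a homomorphism $M\to\Q$,
and so defines an element of $Y_L$.
The translation action of $L^*$ on $Y_L$ is free and minimal.
Let $\cO_M\in\CG$ be its groupoid.
If $L'\subset L$ has finite index,
the groupoid defined by $L$ is the reduction to $Y_L\subset Y_{L'}$
of the one defined by $L'$.
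Thus the Morita equivalence class of $\cO_M$ depends only on $M$,
and $\cO_{M\oplus M'}\sim\cO_M\times\cO_{M'}$.
The $\Z$-odometers correspond to the groups $M$ of rank one.

Let $H^1(\G)$ be the group of continuous homomorphisms $\G\to\Z$
modulo coboundaries.
It is invariant under Morita equivalence.
By Shapiro's lemma,
\begin{equation}\label{H1}
H^1(\cO_M)\cong\varinjlim H^1(L^*,C(L^*/M_0^*,\Z))
\cong\varinjlim\Hom(M_0^*,\Z)\cong M,
\end{equation}
where $M_0$ runs over the finitely generated groups between $L$ and $M$.

\begin{theorem}\label{Zsystems}
Let $\phi_1,\dots,\phi_m,\psi_1,\dots,\psi_n$ be
arbitrary minimal homeomorphisms of Cantor sets.
Then $\prod_i\G_{\phi_i}\sim\prod_j\G_{\psi_j}$ if and only if $m=n$ and,
after reordering, $\G_{\phi_i}\sim\G_{\psi_i}$ for every $i$.
\end{theorem}
\begin{proof}
Only the forward implication needs proof.
All the factors are prime by Proposition \ref{primes} (1).
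Using Proposition \ref{Euclid},
we can match and cancel the centerless factors on both sides.
By Proposition \ref{examples} (2), the remaining factors are odometers,
say $\cO_{M_i}$ and $\cO_{M'_j}$.
Then \eqref{H1} gives $\bigoplus_iM_i\cong\bigoplus_jM'_j$.
By R. Baer's theorem \cite{Ba},
the summands in a direct sum of torsion free abelian groups of rank one
are unique up to isomorphism and order.
This completes the proof.
\end{proof}

By \cite{BT}, the condition $\G_\phi\sim\G_\psi$ means that
the first return maps of $\phi$ and $\psi$
to suitable non-empty clopen sets are flip conjugate.

We next show that
unique factorization fails for groupoids which are not centerless.
The abelian groups below are of the type introduced by B. J\'onsson \cite{J}.

\begin{proposition}
There is a free $\Z^4$-odometer whose groupoid has
two inequivalent factorizations into primes.
\end{proposition}
\begin{proof}
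For $n>1$ coprime to $6$, let $M_n\subset\Q^2$ be generated by
$\Z[1/2]\oplus\Z[1/3]$ and $(1/n,1/n)$.
Its largest $2$-divisible and $3$-divisible subgroups are
$\Z[1/2]\oplus0$ and $0\oplus\Z[1/3]$.
They are pure, fully invariant and of rank one,
so they would be the summands in any non-trivial decomposition of $M_n$.
As they do not generate $M_n$, this group is indecomposable.

The group $M_5\oplus M_7$ is generated by
$\Z[1/2]e_i$ and $\Z[1/3]f_i$ for $i=1,2$,
together with $(e_1+f_1)/5$ and $(e_2+f_2)/7$.
Put $e=21e_1+50e_2$ and $f=21f_1+50f_2$.
Since $\gcd(21,50)=1$, these vectors extend to bases of
$\Z e_1\oplus\Z e_2$ and $\Z f_1\oplus\Z f_2$.
The element
\[
\frac{e+f}{35}=\frac{3(e_1+f_1)}{5}+\frac{10(e_2+f_2)}{7}
\]
can replace the last two generators. Hence
\[
M_5\oplus M_7\cong\Z[1/2]\oplus\Z[1/3]\oplus M_{35}.
\]
So the prime $\cO_{\Z[1/2]}$ divides $\cO_{M_5}\times\cO_{M_7}$.
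It divides neither factor.
Indeed, $\G$ is a retract of $\G\times\K$,
so $H^1(\G)$ is a direct summand of $H^1(\G\times\K)$,
and \eqref{H1} applies.
All these groupoids have finite rank, and therefore factor into primes.
The product has one factorization containing $\cO_{\Z[1/2]}$
and one which does not contain it.
\end{proof}

\subsection{A groupoid isomorphic to its square}

The assumption of finite rank in Theorem \ref{UFD} cannot be removed either.
The construction is a variant of those of
J. M. Tyrer Jones \cite{TJ} and D. Meier \cite{Me}
for finitely generated groups.

\begin{proposition}
There is a free minimal action $\phi$ of a finitely generated group
on a Cantor set such that $\G_\phi$ is centerless and
$\G_\phi\cong\G_\phi\times\G_\phi$.
This groupoid is not Morita equivalent to a finite product of primes.
\end{proposition}
\begin{proof}
Let $F$ be the alternating group on five letters.
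For $\lambda\in F$, let $\lambda_i\in F^\Z$ be
the sequence with $\lambda$ at position $i$ and $1$ elsewhere,
and let $\bar\lambda$ be the constant sequence.
Let $t\in F^\Z\rtimes\Z$ be the shift, so that $t\lambda_it^{-1}=\lambda_{i+1}$.
By \cite{Ha}, the group generated by $t$ and all $\lambda_0,\bar\lambda$
embeds into a finitely generated simple group $\Lambda$.

Let $D$ be the set of finitely supported sequences $d=(d_i)_{i\geq0}$
with entries in $\{0,1\}$.
Define $w_\lambda\in\Lambda^D$ by $w_\lambda(d)=\prod_i\lambda_i^{d_i}$,
and let $\Gamma\subset\Lambda^D$ be generated by
the constant functions and the $w_\lambda$.
For $e=0,1$, identify $D_e=\{d\mid d_0=e\}$ with $D$ by deleting the first entry.
The restriction of $w_\lambda$ to $D_e$ then becomes
$\lambda_0^e\,tw_\lambda t^{-1}$.
Hence the restriction of $\Gamma$ to each $D_e$ is again $\Gamma$.

For $\gamma\in\Lambda^D$, let $\gamma'$ be equal to $\gamma$ on $D_1$
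and to $1$ on $D_0$.
For $\lambda,\mu\in F$, the commutator $[w_\lambda,\mu_0]$ equals
$([\lambda,\mu]_0)'$.
Since $\Lambda$ is simple, $\Gamma$ contains $\gamma'$ for every constant $\gamma$.
Next, $[\bar\lambda',w_\mu]=(w_{[\lambda,\mu]})'$.
The map $\lambda\mapsto w_\lambda$ is a homomorphism and $F$ is perfect,
so $\Gamma$ contains every $w'_\lambda$.
Therefore $\Gamma=\Gamma\times\Gamma$
inside $\Lambda^D=\Lambda^{D_0}\times\Lambda^{D_1}$.
Iterating this, we see that
$\Gamma$ maps onto $\Lambda^E$ for every finite set $E\subset D$.

Take a free minimal action of $\Lambda$ on a Cantor set $Y$ (\cite{HM}),
and let $\phi$ be the coordinatewise action of $\Gamma$ on $Y^D$.
It is free and minimal, and $\G_\phi\cong\G_\phi\times\G_\phi$.
The FC-center of $\Lambda$ is trivial, and so is that of $\Gamma$.
By Proposition \ref{examples} (3), $\G_\phi$ is centerless.
If it were equivalent to a finite product of primes,
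we could cancel them by Proposition \ref{Euclid} (2)
and conclude that $\G_\phi$ is trivial, which is absurd.
\end{proof}

\end{document}
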